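\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\amb}{\operatorname{amb}}
\newcommand{\OO}{\mathcal{O}}

\title{Linear languages, forests and inherent ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a language may have a linear grammar and an unambiguous
grammar without having a grammar with both properties. To a finite forest
$T$ we associate a language $L_T$ that is linear and deterministic
context-free. We prove that the least degree of ambiguity of a linear
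grammar for $L_T$ equals the number of leaves of $T$. We also prove that
every unambiguous grammar for $L_T$ has a derivation tree containing $T$,
and that this remains true for grammars with weights in an arbitrary
field. Hence the least index of an unambiguous grammar for a linear
language can be any positive integer. We finally give a linear,
deterministic one-counter language over two letters that is not a Boolean
combination of languages of finitely ambiguous linear grammars, and has no
unambiguous nonterminal bounded grammar.
\end{abstract}

Contents:
\begin{enumerate}
\item Introduction
\item Grammars, derivation trees and forests
\item Languages associated with forests
\item Ambiguity of linear grammars
\item Weighted grammars and their generating functions
\item A language over two letters
\end{enumerate}

\section{Introduction}

Parikh in \cite{Parikh} found a context-free language all of whose
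grammars are ambiguous. Ginsburg and Ullian in \cite{GU} characterized the
bounded languages with this property by means of semilinear sets.
Flajolet in \cite{Flajolet} proved inherent ambiguity of many languages
from their generating functions. Makarov \cite{Makarov} and Koechlin
\cite{Koechlin} later obtained criteria from the denominators of
multivariate generating functions of bounded languages.

These results concern ambiguity among all context-free grammars. If a
language has a grammar of a restricted shape, one may ask whether its
ambiguity can be removed while keeping that shape. For right-linear
grammars this is always possible, by the subset construction. Gross in
\cite{Gross} showed that it is not always possible for minimal linear
grammars, which have a single nonterminal. In this paper we consider the
question for the whole class of linear grammars:
\begin{quote}
\emph{If a linear language has an unambiguous context-free grammar, does
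it have an unambiguous linear grammar?}
\end{quote}
We know of no earlier answer. A counterexample cannot be detected by a
criterion for inherent ambiguity, since it must have an unambiguous
grammar. We will show that the answer is negative even for deterministic
context-free languages, which are unambiguous by \cite{GG}. It remains
negative if we allow finite ambiguity and Boolean operations, or weights
and a bounded number of turns. Put
\[
L_\infty=\{a^{i_1}b^{j_1}\cdots a^{i_k}b^{j_k}\mid
k,i_t,j_t\ge 1,\ i_t\ne j_t\text{ for some }t\}.
\]

\begin{theorem}[{Theorem \ref{thm:binary}}]
The language $L_\infty$ is linear and is accepted by a deterministic
one-counter automaton. It is not a Boolean combination of languages
generated by linear grammars of finite ambiguity. Over no field is its
characteristic series computed by a weighted nonterminal bounded grammar.
\end{theorem}

The theorem comes from exact results on a family of bounded languages.
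For a finite forest $T$ we will define a linear, deterministic
context-free language $L_T$. Let $\ell(T)$ be the number of leaves of $T$.

\begin{theorem}[{Corollary \ref{cor:degree}}]\label{thm:intro2}
The least degree of ambiguity of a linear grammar for $L_T$ is $\ell(T)$.
\end{theorem}

\begin{theorem}[{Theorem \ref{thm:weighted}}]\label{thm:intro3}
If a grammar with weights in a field computes the characteristic series of
$L_T$, then $T$ embeds in one of its complete derivation trees. In
particular, this holds for every unambiguous grammar for $L_T$.
\end{theorem}

A linear language has a grammar of index one. Theorem \ref{thm:intro3}
shows that this gives no bound on the index of its unambiguous grammars.

\begin{corollary}[{Corollary \ref{cor:index}}]
For every $h\ge0$ there is a linear, deterministic context-free language
for which the least index of an unambiguous grammar is $h+1$.
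\end{corollary}

The proof of Theorem \ref{thm:intro2} uses the decomposition of a
derivation into cycles, as in \cite{Parikh}. It also uses the fact,
central to \cite{GU}, that in a bounded language such a cycle changes at
most two exponents. To these we add a sign argument, which shows that a
linear derivation can compare the two exponents of at most one leaf. The
work closest to Theorem \ref{thm:intro3} is that of Makarov and Koechlin.
From it we take the idea of expanding the generating function into terms
whose denominators involve two variables each. That nonexpansive grammars
have rational generating functions is classical (see \cite{BK}). We
recover the shape of a derivation tree from a residue taken along all the
divisors of $T$ at once.

Two finer questions are not settled here. We do not determine how fast the
ambiguity of a linear grammar for $L_\infty$ must grow with the word
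length. We also do not know whether some linear unambiguous language has
no unambiguous grammar of finite index.

\medskip

The sections that follow are arranged as below.

In Section 2, we fix the terminology and relate embeddings of forests to
the rank and the index of a grammar.

In Section 3, the languages $L_T$ are defined, and the automata and
grammars that give our upper bounds are constructed.

In Section 4, we bound the ambiguity of linear grammars from below.

In Section 5, we prove the embedding theorem for weighted grammars.

In Section 6, both results are applied to $L_\infty$.

\medskip

We write $\N$ for the set of positive integers and $\varepsilon$ for the
empty word.

\section{Grammars, derivation trees and forests}

Let $G$ be a context-free grammar with start symbol $S$. The nodes of a
\emph{derivation tree} are occurrences of nonterminals, each labelled by
the rule applied to it. Terminals are not counted as nodes, and every
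derivation tree is assumed to yield a terminal word. A tree is
\emph{complete} if its root is $S$. A nonterminal is \emph{useful} if it
occurs in a complete tree. The \emph{degree of ambiguity} $\amb(G)$ is the
supremum of the number of complete trees with a given yield. The grammar
is \emph{unambiguous} if $\amb(G)\le1$. It is \emph{linear} if the right
side of each rule contains at most one nonterminal.

The \emph{rank} of $G$ is the supremum of the number of leaves of a
complete tree. After useless nonterminals are deleted, the grammars of
finite rank are the \emph{nonterminal bounded} grammars. They generate
exactly the languages of finite-turn pushdown automata (\cite{GS1}).

The rules of a tree can be applied in many orders. The \emph{index} of the
tree is the least $r$ such that, for some order, every sentential form
contains at most $r$ nonterminals. The index of an unambiguous grammar is
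the supremum of the indices of its complete trees (cf.\ \cite{GS2}).

Let $K$ be a field. A \emph{$K$-weighted grammar} is a grammar in which
each word has finitely many complete trees and each rule has a weight in
$K$. The weight of a tree is the product of the weights of its rules. The
grammar \emph{computes} the series whose coefficient at a word $w$ is the
sum of the weights of the complete trees with yield $w$. An unambiguous
grammar with all weights $1$ computes the characteristic series of its
language.

By a \emph{forest} we mean a nonempty finite ordered rooted forest. Every
node is regarded as an ancestor of itself. We denote by $B_h$ the perfect
binary tree with $2^h$ leaves.

\begin{definition}
A forest $T$ \emph{embeds} in a rooted tree $D$ if there are nodes
$\nu_t$ of $D$, $t\in T$, such that $\nu_t$ is an ancestor of $\nu_{t'}$
if and only if $t$ is an ancestor of $t'$.
\end{definition}

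Part (ii) of the next lemma is the familiar bound on the index by the
Strahler number (cf.\ \cite{ELS}).

\begin{lemma}\label{lem:trees}
Let $D$ be a derivation tree of a grammar $G$.
\begin{enumerate}
\item[\textup{(i)}] If $T$ embeds in $D$, then $D$ has at least $\ell(T)$
leaves.
\item[\textup{(ii)}] If $B_h$ embeds in $D$, then $D$ has index at least
$h+1$.
\item[\textup{(iii)}] If a useful nonterminal $X$ derives a sentential
form with two occurrences of $X$, and $G$ has no useless nonterminals,
then every forest embeds in a complete tree of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The images of the leaves of $T$ are pairwise incomparable.

(ii) Fix an order of the rules, and let $\nu$ be the image of the root of
$B_h$. We show by induction that at some moment at least $h+1$ of the
nonterminals present are descendants of $\nu$. This is clear for $h=0$.
For $h\ge1$, let $\nu',\nu''$ be the images of the two children of the
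root. Each of them has $h$ descendants present at some moment. We may
assume that the moment for $\nu'$ is not later than that for $\nu''$. At
the moment for $\nu'$, the subtree at $\nu''$ is not finished, so some
nonterminal present is comparable with $\nu''$. It is a descendant of
$\nu$, because $\nu$ has already been rewritten, and it is not a
descendant of $\nu'$. This gives $h+1$ descendants of $\nu$.

(iii) By iterating the given derivation, we embed every $B_h$ in a
complete tree. A forest with $h$ nodes embeds in $B_h$, by induction on
$h$. Indeed, if it is a tree, we send its root to the root and the other
nodes below one child. Otherwise we divide it into two forests and send
them below the two children.
\end{proof}

\section{Languages associated with forests}

Let $T$ be a forest and put $m=2|T|$. We take two letters $a_t,b_t$ for
each $t\in T$. Traverse $T$ depth first, writing $a_t$ on entering $t$ and
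$b_t$ on leaving it. Let $c_1c_2\cdots c_m$ be the resulting word, and
define $\alpha(t),\beta(t)$ by
\[
a_t=c_{\alpha(t)},\qquad b_t=c_{\beta(t)}.
\]
The node $t$ is an ancestor of $t'$ if and only if the interval
$[\alpha(t),\beta(t)]$ contains $[\alpha(t'),\beta(t')]$. Incomparable
nodes have disjoint intervals. If $t$ is a leaf, then
$\beta(t)=\alpha(t)+1$. For $x=(x_1,\dots,x_m)$ we write
$w(x)=c_1^{x_1}\cdots c_m^{x_m}$.

\begin{definition}
We put $C_T=\{w(x)\mid x\in\N^m\}$ and
\[
L_T=\{w(x)\in C_T\mid x_{\alpha(t)}\ne x_{\beta(t)}
\text{ for some }t\in T\}.
\]
\end{definition}

\begin{example}
Let $F_k$ be the forest of $k$ isolated nodes. After renaming the letters,
we have
\[
L_{F_2}=\{a^ib^jc^kd^l\mid i,j,k,l\ge1,\ i\ne j\text{ or }k\ne l\}.
\]
By Proposition \ref{prop:upper} and Corollary \ref{cor:degree}, this
language already answers the question of Section 1.
\end{example}

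\begin{proposition}\label{prop:upper}
Let $T$ be a forest.
\begin{enumerate}
\item[\textup{(i)}] $L_T$ is a deterministic context-free language.
\item[\textup{(ii)}] $L_T$ has an unambiguous grammar of rank $\ell(T)$.
For $T=B_h$, this grammar has index at most $h+1$.
\item[\textup{(iii)}] $L_T$ has a linear grammar $G$ with
$\amb(G)\le\ell(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The finite control checks that the input belongs to $C_T$. The
automaton pushes the letters $a_t$, marking the first one of each block,
and pops one $a_t$ for each $b_t$. It detects an inequality if it reads
$b_t$ after the marked $a_t$ has been popped, or if the block of letters
$b_t$ ends before that. From then on it ignores the stack. If no
inequality has occurred before the last block, then within that block it
accepts except immediately after popping the marked letter.

(ii) Fix a map $\sigma:T\to\{-,0,+\}$. Take nonterminals $A_t,A'_t$ for
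$t\in T$, and let $U_t$ be the product, in order, of the $A_{t'}$ over the
children $t'$ of $t$. We use the rules
\begin{align*}
\sigma(t)=0:&\quad A_t\to a_tA_tb_t\mid a_tU_tb_t,\\
\sigma(t)=+:&\quad A_t\to a_tA_tb_t\mid a_tA'_tb_t,
 &A'_t&\to a_tA'_t\mid a_tU_t,\\
\sigma(t)=-:&\quad A_t\to a_tA_tb_t\mid a_tA'_tb_t,
 &A'_t&\to A'_tb_t\mid U_tb_t.
\end{align*}
The start rule produces the $A_t$ for the roots $t$ of $T$. This grammar
generates, once each, the words $w(x)\in C_T$ such that
$x_{\alpha(t)}-x_{\beta(t)}$ has sign $\sigma(t)$ for all $t$. The union
of these grammars over all $\sigma\ne0$, with disjoint nonterminals, is an
unambiguous grammar for $L_T$. Its complete trees arise from $T$ by
replacing nodes with paths and adding a path above the roots. Hence they
have $\ell(T)$ leaves. For $T=B_h$, always finishing the left subtree
first requires at most $h+1$ nonterminals at a time.

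(iii) Fix a leaf $\tau$, and let $P$ be the set of its ancestors. For each
nonzero map $\sigma:P\to\{-,0,+\}$, use the above rules for the nodes of
$P$, with the following change. At the start, and in place of $U_t$ for
$t\in P\setminus\{\tau\}$, we generate the blocks that lie to the left and
to the right of the next node of $P$ with arbitrary positive exponents. We
first generate the left blocks by right-linear rules, and then the right
blocks by left-linear rules. The union over $\sigma$ is an unambiguous
linear grammar for the words of $C_T$ with $x_{\alpha(t)}\ne x_{\beta(t)}$
for some $t\in P$. The union over the leaves $\tau$ generates $L_T$, and
each word has at most $\ell(T)$ trees.
\end{proof}

\section{Ambiguity of linear grammars}

Throughout this section we fix a forest $T$ with set of leaves $\Lambda$,
and linear grammars $G_1,\dots,G_q$ over $\{c_1,\dots,c_m\}$ with disjoint
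sets of nonterminals. By splitting rules with new nonterminals, we may
assume that every rule has one of the forms
\[
A\to c_hB,\qquad A\to Bc_h,\qquad A\to B,\qquad A\to\varepsilon.
\]
This does not change the number of trees of any word.

Let $e_1,\dots,e_m$ be the standard basis of $\Q^m$. We define a finite
directed graph whose vertex set $W$ consists of the triples $(A,i,j)$,
where $A$ is a nonterminal and $1\le i\le j\le m$. For $i\le h\le j$, its
edges and their weights are as follows:
\[
\begin{array}{lll}
(A,i,j)\to(B,h,j)&\text{of weight }e_h&\text{for each rule }A\to c_hB,\\
(A,i,j)\to(B,i,h)&\text{of weight }e_h&\text{for each rule }A\to Bc_h,\\
(A,i,j)\to(B,i,j)&\text{of weight }0&\text{for each rule }A\to B.
\end{array}
\]
Thus $i$ and $j$ record how far the left and the right context of the
nonterminal have advanced. A path is \emph{successful for $G_r$} if it
starts at $(S_r,1,m)$, where $S_r$ is the start symbol of $G_r$, and ends
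at a vertex $(A,i,j)$ such that $A\to\varepsilon$ is a rule. The weight of
a path is the sum of the weights of its edges. The successful paths for
$G_r$ of weight $x$ correspond bijectively to the complete trees of $G_r$
with yield $w(x)$.

Along a path the intervals $[i,j]$ decrease. Hence $(i,j)$ is constant on
a cycle, and the weight of the cycle is a nonnegative combination of $e_i$
and $e_j$.

\begin{definition}
Let $(A,i,j)$ be the last vertex with $i<j$ on a successful path. The
number $i$ is called the \emph{cut} of the path.
\end{definition}

The cut $s$ depends only on the set of vertices visited. Every vertex
$(A,i,j)$ of the path satisfies
\begin{equation}\label{eq:cut}
i=j\qquad\text{or}\qquad i\le s<j.
\end{equation}

\begin{lemma}\label{lem:cycles}
Every path $\pi$ can be reduced, by deleting simple cycles, to a path
$\pi_0$ of length at most $|W|^2$ with the same endpoints and the same set
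of vertices. Any finite family of simple cycles within this set of
vertices can be inserted into $\pi_0$.
\end{lemma}

\begin{proof}
Cut $\pi$ at the first visit to each vertex. This gives at most $|W|$
segments. Delete simple cycles inside each segment until no vertex is
repeated in it. The endpoints of the segments are retained, so the set of
vertices is unchanged. The second assertion is clear.
\end{proof}

We now choose the words on which the grammars will be tested. Let
$\mathcal C$ be the finite set of nonzero weights of simple cycles. For
$P\subset\mathcal C$, let $\langle P\rangle$ be its rational span. There
are $N,M\in\N$ such that, whenever $e_h\in\langle P\rangle$, we can write
\begin{equation}\label{eq:NM}
Ne_h=\sum_{p\in P}u_p\,p,\qquad u_p\in\mathbb Z,\quad |u_p|\le M.
\end{equation}
Put $d_t=e_{\alpha(t)}+e_{\beta(t)}$ for $t\in T$, and
\[
R=|W|^2+M|\mathcal C||W|+N|\Lambda|.
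\]
We choose $n\in\N^T$ with the following property, where distances are
measured in the $\ell^1$-norm:
\begin{equation}\label{eq:generic}
\operatorname{dist}\Bigl(\sum_{t\in T}n_td_t,\ \langle P\rangle\Bigr)\le R
\quad\Longrightarrow\quad
d_t\in\langle P\rangle\text{ for all }t\in T.
\end{equation}
Such an $n$ exists. If some $d_t$ is not in $\langle P\rangle$, then the
vectors $n$ with $\sum_t n_td_t\in\langle P\rangle$ form a proper subspace
of $\Q^T$. We take a positive integer vector outside these finitely many
subspaces and multiply it by a large integer. For $I\subset\Lambda$ we put
\[
x_I=\sum_{t\in T}n_td_t+N\sum_{t\in I}e_{\beta(t)}.
\]
Then $w(x_I)\in C_T$, and $w(x_I)\in L_T$ if and only if $I\ne\emptyset$.

The next lemma is the main step.

\begin{lemma}\label{lem:flip}
Let $\pi$ be a successful path for $G_r$ with weight $x_I$ and cut $s$.
Let $t$ be a leaf with $\alpha(t)\ne s$. Then there is a successful path
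for $G_r$ with weight $x_{I\triangle\{t\}}$ and cut $s$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cycles} to $\pi$. For $p\in\mathcal C$, let $k_p$ be
the number of deleted cycles of weight $p$, and put
$P=\{p\in\mathcal C\mid k_p\ge M\}$. The path $\pi_0$ and the cycles with
weights in $\mathcal C\setminus P$ have total weight of norm at most
$|W|^2+M|\mathcal C||W|$. Hence $\sum_{t'}n_{t'}d_{t'}$ is within distance
$R$ of $\langle P\rangle$. By \eqref{eq:generic}, we have
$d_t\in\langle P\rangle$.

We claim that $e_{\beta(t)}\in\langle P\rangle$. Let $\lambda\in\Q^m$ be
orthogonal to $P$, and define $\lambda'\in\Q^m$ by
\[
\lambda'_h=
\begin{cases}
|\lambda_h|&\text{if }h\le s,\\
-|\lambda_h|&\text{if }h>s.
\end{cases}
\]
We check that $\lambda'$ is orthogonal to every $p\in P$. If $p$ has a
single nonzero coordinate $p_i$, then $\lambda_i=0$, and so
$\lambda'\cdot p=0$. Otherwise \eqref{eq:cut} shows that
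$p=p_ie_i+p_je_j$ with $i\le s<j$ and $p_i,p_j>0$. Then
$p_i\lambda_i+p_j\lambda_j=0$ implies $p_i|\lambda_i|=p_j|\lambda_j|$, and
again $\lambda'\cdot p=0$.

It follows that $\lambda'\cdot d_t=0$. Since $\beta(t)=\alpha(t)+1$ and
$\alpha(t)\ne s$, the indices $\alpha(t)$ and $\beta(t)$ are either both
at most $s$ or both greater than $s$. Therefore
$|\lambda_{\alpha(t)}|+|\lambda_{\beta(t)}|=0$. Thus every vector
orthogonal to $P$ is orthogonal to $e_{\beta(t)}$, which proves the claim.

Write $Ne_{\beta(t)}$ as in \eqref{eq:NM}. We have $k_p\pm u_p\ge0$ for
all $p\in P$. Insert into $\pi_0$ the deleted cycles whose weights are not
in $P$. For each $p\in P$, insert $k_p+u_p$ copies of a deleted cycle of
weight $p$ if $t\notin I$, and $k_p-u_p$ copies if $t\in I$. The resulting
path is successful and has weight $x_{I\triangle\{t\}}$. It visits the
same vertices as $\pi$, so its cut is $s$.
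\end{proof}

\begin{theorem}\label{thm:boolean}
Suppose that a Boolean combination of the languages
$L(G_1),\dots,L(G_q)$ has intersection $L_T$ with $C_T$. Then
\[
\amb(G_1)+\dots+\amb(G_q)\ge\ell(T).
\]
\end{theorem}

\begin{proof}
Let $J_r$ be the set of leaves $t$ such that $\alpha(t)$ is the cut of a
successful path for $G_r$ whose weight is $x_I$ for some
$I\subset\Lambda$.

We first show that $|J_r|\le\amb(G_r)$. For each $t\in J_r$, choose such a
path $\pi_t$, and let $x_{I_t}$ be its weight. Put
\[
I=\{t\in J_r\mid t\in I_t\}.
\]
The set $I\triangle I_t$ does not contain $t$. Applying Lemma
\ref{lem:flip} once for each of its elements, we turn $\pi_t$ into a
successful path with weight $x_I$ and cut $\alpha(t)$. The paths obtained
for different $t$ have different cuts. Hence $w(x_I)$ has at least $|J_r|$
complete trees in $G_r$.

Suppose now that a leaf $t$ belongs to none of the sets $J_r$. By Lemma
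\ref{lem:flip}, for every $r$ we have $w(x_\emptyset)\in L(G_r)$ if and
only if $w(x_{\{t\}})\in L(G_r)$. No Boolean combination of the $L(G_r)$
then distinguishes these two words of $C_T$. This is impossible, because
exactly one of them is in $L_T$. Therefore
$\Lambda=J_1\cup\dots\cup J_q$, and the inequality follows.
\end{proof}

The case $q=1$, together with Proposition \ref{prop:upper} (iii), gives
the exact degree.

\begin{corollary}\label{cor:degree}
The least degree of ambiguity of a linear grammar for $L_T$ is $\ell(T)$.
In particular, if $\ell(T)\ge2$, then $L_T$ is a linear, deterministic
context-free language with no unambiguous linear grammar.
\end{corollary}

\section{Weighted grammars and their generating functions}

In this section we fix a forest $T$ and a field $K$. Let $z_1,\dots,z_m$
be commuting variables, and put
\[
p_t=1-z_{\alpha(t)}z_{\beta(t)}\quad(t\in T),\qquad
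K'=K(z_{\alpha(t)}\mid t\in T).
\]
Since $z_{\beta(t)}=(1-p_t)/z_{\alpha(t)}$, the $p_t$ are algebraically
independent over $K'$ and generate $K(z_1,\dots,z_m)$ over $K'$. We regard
this field as a subfield of the fraction field of the power series ring
$\OO=K'[[p_t\mid t\in T]]$. For $U\subset T$ we put
\[
\OO_U=\OO[\,p_t^{-1}\mid t\in U\,].
\]
For $f\in\OO_T$, let $\operatorname{res}(f)\in K'$ be the coefficient of
$\prod_{t\in T}p_t^{-1}$ in $f$. The map $\operatorname{res}$ is additive,
and it vanishes on $\OO_U$ for every $U\ne T$.

\begin{lemma}\label{lem:two}
Let $1\le i\le j\le m$. If $(i,j)=(\alpha(t),\beta(t))$ for some $t\in T$,
then $K(z_i,z_j)\subset\OO_{\{t\}}$. Otherwise $K(z_i,z_j)\subset\OO$.
\end{lemma}

\begin{proof}
In the first case,
$K(z_i,z_j)=K(z_{\alpha(t)})(p_t)\subset K'((p_t))\subset\OO_{\{t\}}$.
In the second case, note that the constant terms of $z_{\alpha(t)}$ and
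$z_{\beta(t)}$ in $\OO$ are $z_{\alpha(t)}$ and $z_{\alpha(t)}^{-1}$.
Hence the constant terms of $z_i$ and $z_j$ are transcendental over $K$,
and are algebraically independent if $i\ne j$. A nonzero element of
$K[z_i,z_j]$ therefore has nonzero constant term, and is a unit of $\OO$.
\end{proof}

Let $G$ be a $K$-weighted grammar over $\{c_1,\dots,c_m\}$ that generates
some word of $C_T$. We restrict $G$ to $C_T$ in the usual way. Consider
the deterministic automaton with states $0,1,\dots,m$ in which $c_h$ leads
from $h-1$ to $h$ and from $h$ to $h$. The words leading from $0$ to $m$
are those of $C_T$.

Let $G'$ have nonterminals $(A,i,j)$ with $0\le i\le j\le m$, and start
symbol $(S,0,m)$. Its rules are those of $G$, with the same weights,
annotated with consecutive states of the automaton. Thus $(A,i,j)$ derives
the words derived from $A$ that lead from $i$ to $j$. We delete the
useless nonterminals of $G'$. The complete trees of $G'$ correspond
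bijectively to the complete trees of $G$ with yield in $C_T$, and
corresponding trees have the same shape and weight.

We call $(i,j)$ the \emph{type} of $(A,i,j)$. Let $\nu,\nu'$ be nodes of
one tree, of types $(i,j),(i',j')$. Then
\begin{equation}\label{eq:types}
\begin{aligned}
&[i,j]\supset[i',j']&&\text{if $\nu$ is an ancestor of $\nu'$},\\
&j\le i'\ \text{ or }\ j'\le i&&\text{if $\nu$ and $\nu'$ are
incomparable}.
\end{aligned}
\end{equation}

For a nonterminal $X$ of $G'$, let $f_X\in K[[z_1,\dots,z_m]]$ be the sum,
over the trees with root $X$, of the weight of the tree times $z^x$, where
$w(x)$ is its yield. Each coefficient is a finite sum, because $X$ is
useful. We say that a set $U\subset T$ is \emph{realized at} $X$ if some
tree with root $X$ has a node of type $(\alpha(t),\beta(t))$ for every
$t\in U$.

\begin{lemma}\label{lem:expansion}
Suppose that no nonterminal of $G'$ derives a sentential form with two
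occurrences of itself. Then every $f_X$ is a rational function, and
\[
f_X\in\sum_{U\text{ realized at }X}\OO_U.
\]
\end{lemma}

\begin{proof}
Call two nonterminals equivalent if each occurs in a sentential form
derived from the other. The equivalence classes are partially ordered by
derivability, and we argue by induction along this order. Let $\mathcal E$
be a class. By \eqref{eq:types}, its members have a common type $(i,j)$.

By the hypothesis, the right side of a rule for a member of $\mathcal E$
contains at most one occurrence of a member of $\mathcal E$. Sorting the
rules according to whether it contains one, we obtain
\begin{equation}\label{eq:system}
f_X=\sum_{Y\in\mathcal E}H_{XY}f_Y+g_X\qquad(X\in\mathcal E).
\end{equation}
Here $g_X$ is the contribution of the rules with no such occurrence.

Consider a rule contributing to $H_{XY}$. The symbols to the left of $Y$
lead from state $i$ to state $i$, so they produce only the letter $c_i$.
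Likewise the symbols to the right of $Y$ produce only $c_j$. The
nonterminals among these symbols belong to lower classes. By induction,
their generating functions are rational, and they involve only $z_i$ or
only $z_j$. Thus $H_{XY}\in K(z_i,z_j)$. If $i$ or $j$ is $0$, the
corresponding side produces no letter and we omit that variable.

The matrix $H(0)$ is nilpotent. Otherwise some member $X$ of $\mathcal E$
would derive $X$ in a positive number of steps, and some word would have
infinitely many complete trees. Hence $1-H$ is invertible. Its inverse $Q$
has entries in $K(z_i,z_j)$, and \eqref{eq:system} gives
\[
f_X=\sum_{Y\in\mathcal E}Q_{XY}\,g_Y.
\]
This shows that $f_X$ is rational.

Consider a rule contributing to $g_Y$, and let $Y_1,\dots,Y_r$ be the
nonterminals on its right side. Its contribution is a scalar multiple of a
monomial times $f_{Y_1}\cdots f_{Y_r}$. By induction, this is a sum of
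elements of rings $\OO_{U_1\cup\dots\cup U_r}$, where $U_l$ is realized at
$Y_l$ for $1\le l\le r$. The union $U=U_1\cup\dots\cup U_r$ is realized at
$X$. Indeed, we derive from $X$ a sentential form containing $Y$, apply
the rule to $Y$, attach trees realizing $U_1,\dots,U_r$, and complete the
remaining nonterminals arbitrarily.

If $(i,j)=(\alpha(t),\beta(t))$, then the root of this tree shows that
$U\cup\{t\}$ is realized at $X$, and
$Q_{XY}\OO_U\subset\OO_{U\cup\{t\}}$ by Lemma \ref{lem:two}. Otherwise the
same lemma gives $Q_{XY}\OO_U\subset\OO_U$. This completes the induction.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $G$ be a $K$-weighted grammar whose series agrees on $C_T$ with the
characteristic series of $L_T$. Then $T$ embeds in a complete tree of $G$.
\end{theorem}

\begin{proof}
If the hypothesis of Lemma \ref{lem:expansion} fails, the assertion
follows from Lemma \ref{lem:trees} (iii) applied to $G'$. Assume that it
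holds. For the start symbol $X=(S,0,m)$, we have
\[
f_X=\sum_{w(x)\in L_T}z^x
=\prod_{h=1}^m\frac{z_h}{1-z_h}-\prod_{t\in T}\frac{1-p_t}{p_t}.
\]
The first product belongs to $\OO$ by Lemma \ref{lem:two}. Hence
$\operatorname{res}(f_X)=-1$, which is nonzero in every field. Since
$\operatorname{res}$ vanishes on $\OO_U$ for $U\ne T$, Lemma
\ref{lem:expansion} shows that $T$ itself is realized at $X$. So some
complete tree has a node $\nu_t$ of type $(\alpha(t),\beta(t))$ for every
$t\in T$.

Suppose that $t$ is a proper ancestor of $t'$. Then
$\alpha(t)<\alpha(t')<\beta(t')<\beta(t)$. By \eqref{eq:types}, the nodes
$\nu_t,\nu_{t'}$ are comparable, and $\nu_{t'}$ is not an ancestor of
$\nu_t$. Thus $\nu_t$ is a proper ancestor of $\nu_{t'}$. If $t$ and $t'$
are incomparable, then their intervals are disjoint, and \eqref{eq:types}
shows that $\nu_t,\nu_{t'}$ are incomparable. Therefore $t\mapsto\nu_t$ is
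an embedding.
\end{proof}

By Lemma \ref{lem:trees} (i), (ii) and Proposition \ref{prop:upper} (ii),
we obtain the following values.

\begin{corollary}\label{cor:index}
The least rank of an unambiguous grammar for $L_T$ is $\ell(T)$. The least
index of an unambiguous grammar for the linear, deterministic context-free
language $L_{B_h}$ is $h+1$.
\end{corollary}

\section{A language over two letters}

We return to the language $L_\infty$ of Section 1. A word in $(a^+b^+)^+$
factors uniquely into words $a^ib^j$ with $i,j\ge1$, which we call its
\emph{hills}. It belongs to $L_\infty$ if and only if one of its hills has
$i\ne j$.

Let $\varphi_k$ be the morphism from $\{a_t,b_t\mid t\in F_k\}^*$ to
$\{a,b\}^*$ that sends each $a_t$ to $a$ and each $b_t$ to $b$. Then
\begin{equation}\label{eq:slice}
\varphi_k^{-1}(L_\infty)\cap C_{F_k}=L_{F_k}.
\end{equation}
For a grammar $G$ over $\{a,b\}$, let $G^{(k)}$ be the grammar obtained by
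replacing the terminals in its rules by their preimages under
$\varphi_k$ in all possible ways. If $G$ has weights, they are kept.

\begin{lemma}\label{lem:lift}
For every word $w$, the complete trees of $G^{(k)}$ with yield $w$
correspond bijectively to the complete trees of $G$ with yield
$\varphi_k(w)$. Corresponding trees have the same shape and weight.
\end{lemma}

\begin{proof}
The terminals occurring in a tree correspond to the positions of its
yield. Hence the word $w$ determines a unique lift of every rule in a tree
with yield $\varphi_k(w)$.
\end{proof}

\begin{theorem}\label{thm:binary}
The language $L_\infty$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] It is linear and is accepted by a deterministic
one-counter automaton.
\item[\textup{(ii)}] It is not a Boolean combination of languages
generated by linear grammars of finite ambiguity.
\item[\textup{(iii)}] Over no field is its characteristic series computed
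by a weighted grammar of finite rank. In particular, it has no unambiguous
nonterminal bounded grammar.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A linear grammar generates any number of hills on the left by
right-linear rules, and any number on the right by left-linear rules. It
then generates one hill $a^ib^j$ with $i\ne j$ as in Proposition
\ref{prop:upper}.

A one-counter automaton stores $i-1$ after reading $a^i$, and decrements
the counter on each $b$ while it is positive. The first $b$ read with the
counter at zero is the $i$th one. The automaton therefore knows at each
moment whether the current hill is balanced. Once it has passed an
unbalanced hill, it only checks that the input lies in $(a^+b^+)^+$.

(ii) Suppose that $L_\infty$ is a Boolean combination of
$L(G_1),\dots,L(G_q)$, where the $G_r$ are linear and of finite ambiguity.
Take $k>\sum_r\amb(G_r)$. By Lemma \ref{lem:lift}, the grammar
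$G_r^{(k)}$ is linear, generates $\varphi_k^{-1}(L(G_r))$, and has degree
of ambiguity at most $\amb(G_r)$. By \eqref{eq:slice}, the same Boolean
combination of the languages $L(G_r^{(k)})$ has intersection $L_{F_k}$
with $C_{F_k}$. This contradicts Theorem \ref{thm:boolean}, since
$\ell(F_k)=k$.

(iii) Let $G$ be a weighted grammar computing the characteristic series of
$L_\infty$. By Lemma \ref{lem:lift} and \eqref{eq:slice}, Theorem
\ref{thm:weighted} applies to $G^{(k)}$ and $F_k$. Hence $G$ has a
complete tree with at least $k$ leaves. As $k$ is arbitrary, the rank of
$G$ is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} G. Baron and W. Kuich, \emph{The characterization of
nonexpansive grammars by rational power series}, Information and Control
\textbf{48} (1981), 109--118.

\bibitem{ELS} J. Esparza, M. Luttenberger and M. Schlund, \emph{A brief
history of Strahler numbers}, Language and Automata Theory and
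Applications (LATA 2014), Lecture Notes in Computer Science \textbf{8370},
Springer, 2014, 1--13.

\bibitem{Flajolet} P. Flajolet, \emph{Analytic models and ambiguity of
context-free languages}, Theoret. Comput. Sci. \textbf{49} (1987),
283--309.

\bibitem{GG} S. Ginsburg and S. Greibach, \emph{Deterministic context free
languages}, Information and Control \textbf{9} (1966), 620--648.

\bibitem{GS1} S. Ginsburg and E. H. Spanier, \emph{Finite-turn pushdown
automata}, SIAM J. Control \textbf{4} (1966), 429--453.

\bibitem{GS2} S. Ginsburg and E. H. Spanier, \emph{Derivation-bounded
languages}, J. Comput. System Sci. \textbf{2} (1968), 228--250.

\bibitem{GU} S. Ginsburg and J. Ullian, \emph{Ambiguity in context free
languages}, J. ACM \textbf{13} (1966), 62--89.

\bibitem{Gross} M. Gross, \emph{Inherent ambiguity of minimal linear
grammars}, Information and Control \textbf{7} (1964), 366--368.

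\bibitem{Koechlin} F. Koechlin, \emph{New analytic techniques for proving
the inherent ambiguity of context-free languages}, Foundations of Software
Technology and Theoretical Computer Science (FSTTCS 2022), LIPIcs
\textbf{250}, 2022.

\bibitem{Makarov} V. Makarov, \emph{Bounded languages described by
GF(2)-grammars}, Developments in Language Theory (DLT 2021), Lecture Notes
in Computer Science \textbf{12811}, Springer, 2021.

\bibitem{Parikh} R. J. Parikh, \emph{On context-free languages}, J. ACM
\textbf{13} (1966), 570--581.

\end{thebibliography}

\end{document}
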